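\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\IPS}{\ensuremath{\mathsf{IPS}}}
\newcommand{\IPSa}{\ensuremath{\mathsf{IPS}^{\mathsf{alg}}}}
\newcommand{\ACZ}{\ensuremath{\mathsf{AC}^0}}
\newcommand{\ACZP}{\ensuremath{\mathsf{AC}^0[p]}}
\newcommand{\UBIT}{\mathsf{UBIT}}
\newcommand{\perm}{\mathrm{perm}}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}

\title{\bf One Determinant Proves the Lu--Santhanam--Tzameret\\ Unprovability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
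\maketitle

\begin{abstract}
We give a short proof of the theorem of Lu, Santhanam and Tzameret (2025) that their diagonalizing CNF formulas have no polynomial-size constant-depth refutations in the Ideal Proof System (\IPS) over a fixed prime field. These formulas assert that constant-depth \IPS\ has short proofs of a constant-depth circuit lower bound for the Permanent. We show that the assertion is true for suitable values of the constants that the theorem leaves free: the short proof is a single determinant. The formulas are then satisfiable, and the theorem follows from soundness.

\smallskip
The proof has two further features.

(\textbf{i}) \textbf{A stronger conclusion}: it excludes refutations of every size and depth, at all large lengths.

(\textbf{ii}) \textbf{Few ingredients}: it uses no diagonalization, no formalisation inside \IPS, and no $\mathsf{VNP}$-completeness. The rank bound it needs is proved here in full. The only imported result is that the determinant is an entry of a polynomial-size matrix product.
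\end{abstract}

\section{Introduction}

Proof complexity asks how long the proofs of a tautology must be in a given proof system. Since the work of Cook and Reckhow \cite{CR79}, the aim has been to prove super-polynomial lower bounds for ever stronger systems. This paper concerns a theorem of Lu, Santhanam and Tzameret \cite{LuST25} about \ACZP-Frege and its algebraic counterpart.

\subsection{Hard Formulas}

Hard tautologies are known for Resolution \cite{Hak85} and for \ACZ-Frege \cite{Ajt88}. For \ACZP-Frege, which also has gates counting modulo a prime $p$, there are recent lower bounds at depth two \cite{Pan26,Con26}, but the general problem is open. A weaker goal is to show that a natural family of formulas has no short proofs, without deciding whether its members are tautologies. The theorem of \cite{LuST25} is of this kind.

\subsection{Related Work on Algebraic Proof Systems}

A refutation in the system \IPS\ of Grochow and Pitassi \cite{GP18} is an algebraic circuit, and constant-depth \IPS\ over $\F_p$ simulates \ACZP-Frege. Limaye, Srinivasan and Tavenas \cite{LST25} proved super-polynomial lower bounds for constant-depth algebraic circuits, and Forbes \cite{For24} extended them to all fields. These methods have given lower bounds for constant-depth \IPS\ and its fragments on algebraic instances \cite{AF22,GHT22}. The paper \cite{LuST25} combines them with the diagonalization method of Santhanam and Tzameret \cite{ST25} to obtain a result about CNFs.

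\subsection{Framework and Results}

Two formulas are involved; Section~\ref{sec:main} defines them precisely.
\begin{itemize}
\item $\varphi$ says that the $n\times n$ Permanent has a circuit of depth $\Delta$ and size $n^c$. It lists one equation for each coefficient, so $|\varphi|\ge n^n$.
\item $\Phi$, the \emph{diagonalizing CNF}, says that $\varphi$ has an \IPS\ refutation of depth $\Delta'$ and size polynomial in $|\varphi|$.
\end{itemize}

\begin{theorem}[\cite{LuST25}; informal, see Theorem~\ref{thm:main}]\label{thm:intro1}
Fix a prime field and constants $\Delta,c$. For some $\Delta'$, the formulas $\Phi$ infinitely often lack polynomial-size \IPS\ refutations of any given constant depth.
\end{theorem}

We deduce this from an upper bound.

\begin{theorem}[Informal, see Theorem~\ref{thm:sat}]\label{thm:intro2}
Fix a prime field and constants $\Delta,c$. For some $\Delta'$ and all large $n$, the formula $\varphi$ has an \IPS\ refutation of depth $\Delta'$ and size at most $|\varphi|^2$. Hence $\Phi$ is satisfiable.
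\end{theorem}

\subsubsection{Implications of Theorem~\ref{thm:intro2}}

\paragraph{The status of the formulas.}
The original proof establishes a dichotomy: either $\Phi$ has no short refutations for $\Delta'=\Delta$, or it is satisfiable for some other constant $\Delta'$. We show that the second alternative always holds. For these parameters the DNFs $\neg\Phi$, whose validity \cite{LuST25} left open, are not tautologies.

\paragraph{The order of quantifiers.}
Our $\Delta'$ depends on $c$. This is the order in \cite[Section 1.3.3]{LuST25}, and it gives the formal statement \cite[Theorem 5.3]{LuST25} in full.

\paragraph{The encoding.}
As defined in \cite{LuST25}, $\Phi$ checks the purported refutation only up to a degree cutoff. This permits a proof of Theorem~\ref{thm:main} in a few lines, given in Section~\ref{sec:cutoff}. Our main proof constructs a genuine refutation, so it also applies when the cutoff is removed.

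\subsubsection{The Determinant Argument}

A rank lower bound supplies a linear map $L$ from polynomials to matrices, such that $L(\perm_n)=I$ and $L(f)$ is singular whenever $f$ has a small constant-depth circuit. The axioms of $\varphi$ say that a generic such circuit $U$ has the same coefficients as $\perm_n$. They therefore imply $\det L(U)=1$, although $\det L(U)$ is the zero polynomial. This is already an \IPS\ refutation. The reason why the determinant vanishes never has to be formalised, because \IPS\ checks only polynomial identities.

The matrices have dimension $n^{O(1)}$. Their determinant has constant-depth circuits of size $n^{O(\sqrt n)}$, which is less than $|\varphi|$.

\subsection{Relation to Previous Work and Conclusion}

The formulas and Theorem~\ref{thm:intro1} are due to \cite{LuST25}, and we know of no other proof of that theorem. The closest upper bound is by Garl\'{\i}k, Gryaznov, Lu, Santhanam and Tzameret \cite{GGLST26}, who formalise the lower bounds of \cite{LST25,For24} in $\mathsf{VNC}^2$ and obtain polynomial-size $\mathsf{NC}^2$-Frege proofs.

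The view of a rank bound as a vanishing determinant is that of algebraic natural proofs \cite{FSV18,GKSS17}. Grochow, Kumar, Saks and Saraf \cite[Section 4.2]{GKSS17} connected such proofs with geometric \IPS, and our certificate is an instance of that connection.

Our rank bound is a constant-degree version of the one in \cite{LST25}. The coefficient matrix, the unequal variable sets, the use of $\sqrt2$ and the induction on depth all come from there. A related decomposition into products appears in \cite{AGKST23}. To work in every characteristic, Forbes \cite{For24} uses the Binet--Minc identity, and we use the classical additivity of cumulants for the same purpose. The embedding of a matrix product in the Permanent is Valiant's \cite{Val79}. Our contribution is to observe that these ideas make $\Phi$ satisfiable, and to give a short account of the rank bound.

We prove no lower bound for a tautology. Without the cutoff, the status of $\Phi$ remains open when $\Delta'$ is fixed first and $c$ is then taken large. That is the range of the conditional lower bound in \cite{GGLST26}.

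\section{Preliminaries}

\subsection{Algebraic Complexity}

Circuits have $+$ and $\times$ gates of unbounded fan-in, with variables and field elements at the leaves and no parallel edges. Size counts nodes, and depth is the length of a longest path. Thus a circuit of size $\sigma$ and depth $k$ has fan-in at most $\sigma$ and degree at most $\sigma^k$. We write $\perm_n=\sum_{\tau\in S_n}\prod_i x_{i,\tau(i)}$.

\begin{theorem}[Mahajan--Vinay \cite{MV97}]\label{thm:MV}
Over every field, the $r\times r$ determinant is an entry of a product of $O(r)$ matrices of dimension $O(r^2)$ whose entries are affine forms in the variables.
\end{theorem}

The following consequence is folklore.

\begin{corollary}\label{cor:det}
Fix $d$. For large $n$ and $r\le n^d$, the $r\times r$ determinant has a circuit of depth $O(d)$ and size $n^{O(\sqrt n)}$.
\end{corollary}

\begin{proof}
Multiply the matrices of Theorem~\ref{thm:MV} in consecutive groups of $\lceil\sqrt n\rceil$, writing each entry of each product as a sum of $n^{O(\sqrt n)}$ products. This takes depth two. After $2d+1$ such rounds one matrix is left.
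\end{proof}

A circuit $U(\overline x,\overline w)$ is \emph{universal} for size $s$ and depth $\Delta$ if every polynomial in $\overline x$ with a circuit of that size and depth equals $U(\overline x,\overline a)$ for some vector $\overline a$ of field elements. The formulas of \cite{LuST25} are defined from universal circuits whose depth is bounded in terms of $\Delta$, whose size is polynomial in $s$ and $|\overline x|$ for fixed $\Delta$, and which satisfy $U(\overline x,\overline 0)=0$. Our proofs apply to any family with these properties. (For example, take $\Delta$ levels of $s$ gates, each a product of $s$ affine forms in $\overline x$ and the lower gates, followed by one more affine form. The coefficients of all the forms are the variables $\overline w$.)

\subsection{Ideal Proof System}

\begin{definition}[\cite{GP18}]
An \IPSa\ \emph{refutation} of the equations $F_1(\overline w)=\dots=F_m(\overline w)=0$ is a circuit $C(\overline w,y_1,\dots,y_m)$ satisfying the polynomial identities
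\[
C(\overline w,\overline 0)=0,\qquad C(\overline w,F_1,\dots,F_m)=1 .
\]
The $y_i$ are called \emph{placeholders}. An \IPS\ refutation may also use the axioms $w_i^2-w_i=0$. A clause is read as the equation saying that the product of the negations of its literals is zero.
\end{definition}

At a common zero of the axioms the two identities give $0=1$. So a satisfiable CNF has no refutation.

\subsection{Encoding in Fixed Finite Fields}

Fix a prime $q$, and let $E=0$ be an equation over $\F_q$ with $E$ given by a circuit. Its \emph{CNF encoding} splits the gates into binary operations and gives each node $u$ Boolean variables $b_{u,0},\dots,b_{u,q-1}$ that indicate its value. The clauses say that each node has exactly one value and that each operation is performed correctly. Unit clauses say that $b_{\mathrm{out},0}=1$ and that $b_{\mathrm{out},j}=0$ for $j\ne0$. Any solution of a system of equations gives a satisfying assignment of its CNF encoding, by evaluating the nodes.

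Let $\UBIT_j(z)=\prod_{i\in\F_q\setminus\{j\}}(z-i)/(j-i)$. The \emph{semi-CNF encoding} replaces $b_{u,j}$ by $\UBIT_j$ of the polynomial computed at $u$. In particular it contains the axioms $\UBIT_j(E)=0$ for $1\le j<q$. These are the only axioms we use. They recover $E$ through the identity
\begin{equation}\label{eq:lagrange}
z=\sum_{j=1}^{q-1} j\cdot\UBIT_j(z),
\end{equation}
which holds because both sides have degree less than $q$ and agree on $\F_q$.

\section{Decomposing Bounded-Depth Circuits into Products}\label{sec:decomp}

Let $K$ be a field and let $X_1,\dots,X_d$ be disjoint sets of variables. Let $A$ be the polynomial ring over $K$ in these variables, modulo all products $xx'$ with $x,x'$ in the same $X_h$ (including $x=x'$). For $S\subseteq[d]$, let $A_S$ be spanned by the monomials with one variable from each $X_h$, $h\in S$, and no others. Then
\[
A=\bigoplus_{S\subseteq[d]}A_S,\qquad A_SA_{S'}\subseteq A_{S\cup S'},\qquad A_SA_{S'}=0\ \text{ if } S\cap S'\ne\emptyset .
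\]
Write $g_S$ for the component of $g\in A$ in $A_S$. Fix an integer $T\ge1$.

\begin{definition}
A \emph{fine product} in $A_S$ is a product $\prod_{B\in\pi}u_B$, where $\pi$ is a partition of $S$ into nonempty blocks, $u_B\in A_B$, and $\sum_{B\in\pi}1/|B|\ge T$. For $e,m\ge1$, an element $g\in A$ is \emph{$(e,m)$-decomposable} if $g_S$ is a sum of at most $m$ fine products whenever $|S|\ge e$.
\end{definition}

Components of an $(e,m)$-decomposable element are $(e,m)$-decomposable, and a linear combination of $j$ such elements is $(e,jm)$-decomposable. In this section, $O(\cdot)$ hides constants depending only on $d$ and on the depth $k$.

\begin{lemma}[Few factors]\label{lem:few}
A product of $O(1)$ elements that are $(e,m)$-decomposable is $(Te^2,O(m))$-decomposable.
\end{lemma}

\begin{proof}
Let $|S|\ge Te^2$. The $S$-component of the product is a linear combination of $O(1)$ terms $\prod_{B\in\pi}u_B$, where $\pi$ partitions $S$ and each $u_B$ is the $B$-component of one of the factors.

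If some block has $|B|\ge e$, replace $u_B$ by a sum of at most $m$ fine products. The remaining blocks only increase the sum of reciprocal block sizes, so the term becomes a sum of at most $m$ fine products. Otherwise $\pi$ has at least $Te$ blocks, each with $1/|B|>1/e$, and the term is itself fine.
\end{proof}

Put $e_0=2$ and $e_{k+1}=T(Te_k^2)^2$. These numbers do not depend on $d$.

\begin{lemma}[Decomposition]\label{lem:decomp}
If $g\in A$ is computed by a circuit of depth at most $k$ and fan-in at most $\sigma$, with affine forms at the leaves, then $g$ is $(e_k,O(\sigma^k))$-decomposable.
\end{lemma}

\begin{proof}
We use induction on $k$. An affine form has $g_S=0$ for $|S|\ge2$. Now let $g$ be a gate whose children $g_i$ are $(e_k,m)$-decomposable. We show that $g$ is $(e_{k+1},O(\sigma m))$-decomposable. This is clear for a sum gate, so let $g=\prod_i g_i$.

Let $Z$ be the set of $i$ for which $g_i$ has constant term zero. If $|Z|>d$ then $g=0$, so assume $|Z|\le d$. After scaling, every other $g_i$ has constant term $1$. For $i\notin Z$ and nonempty $S$, define the \emph{cumulant} $\kappa_{i,S}\in A_S$ by recursion on $|S|$:
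\[
\kappa_{i,S}=(g_i)_S-\sum_{\pi}\prod_{B\in\pi}\kappa_{i,B},
\]
where $\pi$ ranges over the partitions of $S$ into at least two blocks. Comparing components shows that $g_i=\prod_{B\ne\emptyset}(1+\kappa_{i,B})$. Since $A_BA_B=0$ for nonempty $B$, we get
\begin{equation}\label{eq:cumulant}
g=\prod_{i\in Z}g_i\ \cdot\prod_{B\ne\emptyset}\Bigl(1+\sum_{i\notin Z}\kappa_{i,B}\Bigr).
\end{equation}
By the recursion, $\kappa_{i,B}$ is a linear combination of $O(1)$ products of at most $d$ components of $g_i$. It is therefore $(Te_k^2,O(m))$-decomposable by Lemma~\ref{lem:few}. So \eqref{eq:cumulant} has at most $d+2^d$ factors, each $(Te_k^2,O(\sigma m))$-decomposable. Apply Lemma~\ref{lem:few} once more.
\end{proof}

\section{No Refutations for the Diagonalizing CNF Formulas}\label{sec:main}

We work over $\F_q$ with the following formulas from \cite[Section 5]{LuST25}.

\begin{itemize}
\item $\varphi=\varphi^{\mathsf{scnf}}_{n,s,l,\Delta}$. Let $U(\overline x,\overline w)$ be universal for size $s$ and depth $\Delta$, where $\overline x$ is the $n\times n$ matrix of variables. For each $\overline x$-monomial $M$ of degree at most $l$, put
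\[
E_M(\overline w)=\coeff_M(U)-\coeff_M(\perm_n)\in\F_q[\overline w].
\]
Then $\varphi$ lists the semi-CNF encodings of the equations $E_M=0$, and the field axioms $w_i^q-w_i=0$. The choice of circuits for the $E_M$ will not matter. The size $|\varphi|$ is the total size of the listed axioms.

\item $\Phi=\Phi_{t,l,\Delta',n,s,\Delta}$. Let $U'(\overline w,\overline y,\overline v)$ be universal for size $t$ and depth $\Delta'$, in the variables $\overline w$ and placeholders $\overline y$ for the axioms of $\varphi$. Then $\Phi$ is the CNF encoding of the equations in $\overline v$ which say that
\[
U'(\overline w,\overline 0,\overline v)\ \text{ agrees with }0
\qquad\text{and}\qquad
U'(\overline w,\varphi(\overline w),\overline v)\ \text{ agrees with }1
\]
on every $\overline w$-monomial of degree at most $l'$.
\end{itemize}

In \cite{LuST25} the cutoff $l'$ equals $l$. We allow every $l'$, including values so large that all monomials are checked. We assume $l\ge n$ throughout, as is implicit in \cite{LuST25}. For $l<n$ the point $\overline w=\overline 0$ satisfies $\varphi$, whereas Lemma 5.2 of that paper requires $\varphi$ to be unsatisfiable.

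\begin{theorem}[Main; {\cite[Theorem 5.3]{LuST25}}]\label{thm:main}
Let $q$ be a prime. For every $\Delta$ there are constants $c_1$ and $\Delta'$ with the following property. For every sufficiently large constant $c_2$ and all constants $\Delta''$ and $c_0$, there are infinitely many $n$, with integers $s,t$ satisfying $n^{c_1}<s<n^{c_2}$ and $t>|\varphi|^{c_1}$, for which $\Phi$ has no \IPS\ refutation over $\F_q$ of depth at most $\Delta''$ and size at most $|\Phi|^{c_0}$.
\end{theorem}

\begin{theorem}[Satisfiability]\label{thm:sat}
Let $q$ be a prime. For all $\Delta$ and $c$ there is a constant $\Delta'$ such that, for all sufficiently large $n$, all $s\le n^c$ and all $l\ge n$, the formula $\varphi$ has an \IPSa\ refutation of depth at most $\Delta'$ and size at most $|\varphi|^2$. Consequently, $\Phi$ is satisfiable for every $t\ge|\varphi|^2$ and every $l'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
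Apply Theorem~\ref{thm:sat} with any $c\ge3$, and set $c_1=2$. Let $c_2>c$. For every large $n$, every $s$ with $n^2<s\le n^c$ and every $t>|\varphi|^2$, the formula $\Phi$ is satisfiable. It therefore has no refutation at all.
\end{proof}

Theorem~\ref{thm:sat} rests on the following lemma, whose proof comes afterwards.

\begin{lemma}[Rank test]\label{lem:rank}
For all integers $a,k\ge1$ there is a constant $d$ such that the following holds for all large $n$. There are $r\le n^d$ and $r\times r$ zero-one matrices $L_M$, one for each $\overline x$-monomial $M$ of degree $n$ and each with at most one nonzero entry, such that over every infinite field $K$ the map
\[
L(f)=\sum_{\deg M=n}\coeff_M(f)\,L_M
\]
has two properties:
\begin{enumerate}
\item $L(\perm_n)=I$;
\item $\det L(f)=0$ whenever $f\in K[\overline x]$ has a circuit of size at most $n^a$ and depth at most $k$.
\end{enumerate}
\end{lemma}

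\begin{proof}[Proof of Theorem~\ref{thm:sat}]
The circuit $U$ has size at most $n^a$ and depth at most $k$, where $a$ and $k$ depend only on $\Delta$ and $c$. Take $d$, $r$ and $L$ from Lemma~\ref{lem:rank}. View $U$ as a circuit in $\overline x$ over the infinite field $K=\F_q(\overline w)$. The lemma shows that $\det L(U)$ is the zero polynomial in $\overline w$.

Let $y_{M,j}$ be the placeholder for the axiom $\UBIT_j(E_M)$, and define
\begin{equation}\label{eq:certificate}
C(\overline y)=1-\det\Bigl(I+\sum_{\deg M=n}\ \sum_{j=1}^{q-1} j\,y_{M,j}\,L_M\Bigr).
\end{equation}
Clearly $C(\overline 0)=0$. By \eqref{eq:lagrange}, substituting the axioms turns the matrix into
\[
I+\sum_{\deg M=n}E_M\,L_M=I+L(U)-L(\perm_n)=L(U).
\]
So $C$ becomes $1$, and $C$ is a refutation of $\varphi$.

Let $R=\binom{n^2+n-1}{n}$ be the number of monomials of degree $n$. Then $n^n\le R\le|\varphi|$, as $\varphi$ lists an axiom for each of them. The entries of the matrix in \eqref{eq:certificate} can be computed in depth two with $O(R+r^2)$ nodes. By Corollary~\ref{cor:det}, $C$ has a circuit of depth $\Delta'=O(d)$ and size $O(R)+n^{O(\sqrt n)}$. This is at most $|\varphi|^2$ for large $n$.

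If $t\ge|\varphi|^2$, universality gives values for $\overline v$ with $U'(\overline w,\overline y,\overline v)=C(\overline y)$. They solve all the equations encoded by $\Phi$, whatever $l'$ is. Hence $\Phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Set $T=12ak+6$, let $e_k$ be as in Section~\ref{sec:decomp}, and fix an even $d\ge e_k$. Put $Q=n/(2d)$, and assume $Q\ge1$. Implied constants depend only on $a$ and $k$.

\medskip\noindent\textit{The variable sets.}
Let $\theta_{2j}$ be the fractional part of $j\sqrt2$, let $\theta_{2j+1}=1-\theta_{2j}$, and put $\omega_h=\theta_{h-1}+\theta_h$. Then $\omega_h=1$ for odd $h$, and $\omega_h\in\{\sqrt2,\sqrt2-1\}$ for even $h$. Also
\[
\sum_{h=0}^{d-1}\theta_h=\frac d2,\qquad \sum_{h=1}^{d}\omega_h=d+\theta_d\le d+1 .
\]
Choose disjoint sets $V_0,\dots,V_{d-1}\subseteq[n]$ with $|V_h|=\lceil Q^{\theta_h}\rceil\le2Q^{\theta_h}$. They fit because $2dQ=n$. Note that $V_0$ is a single point $v_0$, and put $V_d=V_0$. For $h\in[d]$ let
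\[
X_h=\{x_{uv}:u\in V_{h-1},\ v\in V_h\},\qquad\text{so that}\quad |X_h|\le4Q^{\omega_h}.
\]
Form the algebra $A$ from these sets. Put $r=|V_1|\cdots|V_{d-1}|$, so that $Q^{d/2}\le r\le n^d$.

\medskip\noindent\textit{The map $L$.}
Each monomial in $A_B$ has an odd part and an even part, according to the parity of the sets $X_h$ that its variables come from. For $u\in A_B$, let $\Mat(u)$ be the matrix of its coefficients, with rows indexed by odd parts and columns by even parts. For $B=[d]$, the odd and even parts are
\[
x_{v_0v_1}x_{v_2v_3}\cdots x_{v_{d-2}v_{d-1}}
\qquad\text{and}\qquad
x_{v_1v_2}x_{v_3v_4}\cdots x_{v_{d-1}v_0}.
\]
In this case we index both rows and columns by the $r$ tuples $(v_1,\dots,v_{d-1})\in V_1\times\dots\times V_{d-1}$.

Let $\rho:K[\overline x]\to A$ be the homomorphism that keeps the variables of the $X_h$, sends each $x_{vv}$ to $1$, and sends all other variables to $0$. Write $f^{(n)}$ for the homogeneous part of $f$ of degree $n$, and define
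\[
L(f)=\Mat\bigl(\rho(f^{(n)})_{[d]}\bigr).
\]
Since $\rho$ sends a monomial to a monomial or to zero, the matrices $L_M=L(M)$ have the required form and do not depend on $K$.

\medskip\noindent\textit{Property 1.}
A permutation contributes to $\rho(\perm_n)_{[d]}$ exactly when, for each $h\in[d]$, it moves one point of $V_{h-1}$ into $V_h$, and it fixes all other points. The image of a moved point is also moved. So these permutations are precisely the cycles $(v_0\,v_1\cdots v_{d-1})$ with $v_h\in V_h$. Each contributes $1$ to the diagonal entry indexed by $(v_1,\dots,v_{d-1})$. Hence $L(\perm_n)=I$.

\medskip\noindent\textit{Property 2.}
We first bound the rank of a fine product. For nonempty $B\subseteq[d]$, put $\omega(B)=\sum_{h\in B}\omega_h$ and $\beta(B)=\bigl|\sum_{h\in B}(-1)^h\omega_h\bigr|$. Then $\beta(B)=|j\sqrt2-i|$ for integers $0\le i,j\le|B|$, not both zero. Therefore
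\[
\beta(B)=\frac{|2j^2-i^2|}{j\sqrt2+i}\ge\frac1{3|B|}.
\]
For $u_B\in A_B$, the smaller dimension of $\Mat(u_B)$ is at most $4^{|B|}Q^{(\omega(B)-\beta(B))/2}$. Up to the order of rows and columns, the matrix of a fine product $\prod_{B\in\pi}u_B\in A_{[d]}$ is the Kronecker product of the matrices $\Mat(u_B)$. Its rank is thus at most
\[
\prod_{B\in\pi}4^{|B|}\,Q^{\omega(B)/2-1/(6|B|)}\le 4^d\,Q^{(d+1)/2-T/6}.
\]

Now let $f$ have a circuit of size at most $n^a$ and depth at most $k$. Then $\deg f\le n^{ak}$. As $K$ is infinite, interpolation writes $f^{(n)}$ as a linear combination of $n^{ak}+1$ polynomials $f(\lambda\overline x)$ with $\lambda\in K$. Each $\rho(f(\lambda\overline x))$ is computed by the circuit for $f$ with affine forms at the leaves. Since $d\ge e_k$, Lemma~\ref{lem:decomp} shows that $\rho(f^{(n)})_{[d]}$ is a sum of $O(n^{2ak})=O(Q^{2ak})$ fine products. By the choice of $T$,
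\[
\rank L(f)=O\bigl(Q^{2ak+(d+1)/2-T/6}\bigr)=O\bigl(Q^{(d-1)/2}\bigr).
\]
For large $n$ this is less than $Q^{d/2}\le r$, so $\det L(f)=0$.
\end{proof}

The propositional consequence now needs no simulation theorem.

\begin{corollary}[{\cite[Theorem 1.1]{LuST25}}]
Let $p$ be a prime, and choose the parameters as in Theorem~\ref{thm:sat} with $q=p$. For large $n$, the DNFs $\neg\Phi$ have no \ACZP-Frege proofs, and in particular none of polynomial size.
\end{corollary}

\begin{proof}
They are not tautologies, and \ACZP-Frege is sound.
\end{proof}

\subsection{The Degree Cutoff Gives a Still Shorter Proof}\label{sec:cutoff}

With the cutoff $l'=l$ of \cite{LuST25}, a satisfying assignment of $\Phi$ need not describe a true refutation. No circuit lower bound is then required.

\begin{proposition}\label{prop:cutoff}
If $l'=l\ge n$, $\Delta'\ge3$ and $t\ge l+6$, then $\Phi$ is satisfiable for all $s$ and $\Delta$.
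\end{proposition}

\begin{proof}
Let $M=x_{11}\cdots x_{nn}$. Since $U(\overline x,\overline 0)=0$, we have $E_M(\overline 0)=-1$. So the axiom $F=\UBIT_{q-1}(E_M)$ has constant term $1$. Let $y$ be its placeholder, and put
\[
C=1-(1-y)^{l+1}=1+(-1)^l(y-1)^{l+1}.
\]
This has a circuit of depth $3$ and size $l+6$, and it vanishes at $y=0$. Moreover, $(1-F)^{l+1}$ has no monomial of degree at most $l$, so $C(F)$ agrees with $1$ on all such monomials. Values of $\overline v$ with $U'=C$ therefore solve the equations encoded by $\Phi$.
\end{proof}

For $n\ge2$ we have $|\varphi|^2\ge(l+1)^2\ge l+6$. So Proposition~\ref{prop:cutoff} alone proves Theorem~\ref{thm:main} for the formulas exactly as defined in \cite{LuST25}, with $c_1=2$ and $\Delta'=3$, for every admissible $s$ and $t$. Theorem~\ref{thm:sat} shows that the result survives when $\Phi$ is made to check the whole refutation.

\end{document}
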